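\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Had}{\mathsf{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\brak}[1]{\left\langle #1\right\rangle}

\title[Closed lattice paths and Hadamard products]{Closed lattice paths and Hadamard products of Jacobi--Trudi matrices}
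\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We apply closed paths in the $SL(N)$ weight lattice, which for $N=3$ encode non-elliptic annular webs, to Hadamard products of dual Jacobi--Trudi matrices. Sokal's monomial positivity conjecture is proved for all minors of order three, with any number of factors, and for several families of coefficients of larger minors. The conjecture of Angarone, Kim, Oh, and Soskin, which allows the factors to have different shapes, is disproved. The main step is to show that the generating function of closed $SL(3)$ paths, counted by the position of an intermediate vertex, is $e$-positive.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Totally nonnegative Toeplitz matrices connect the theory of real-rooted polynomials with symmetric functions. The universal example is the matrix
\[
M(x)=\big(e_{j-i}(x)\big)_{i,j\geq 0}
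\]
of elementary symmetric functions in an alphabet $x=(x_1,x_2,\ldots)$. Its nonzero minors of order $N$ are the determinants of the \emph{dual Jacobi--Trudi matrices}
\[
\E_{\lambda/\mu}(x)=\big(e_{\lambda_i-\mu_j-i+j}(x)\big)_{i,j=1}^N .
\]
These are skew Schur functions, so they are \emph{monomial positive}: all their coefficients are nonnegative.

The \emph{Hadamard product} $A*B$ of two matrices is their entrywise product. It does not preserve total nonnegativity in general. However, Mal\'o's theorem on real-rooted polynomials \cite{Malo} implies that all minors of $M(x)*M(y)$ are nonnegative when the $x_i$ and $y_j$ are nonnegative real numbers. Sokal proposed that this holds coefficient by coefficient, and Angarone, Kim, Oh, and Soskin proposed a further extension.

\begin{conjecture}[Sokal; see {\cite[Conjecture 1.1]{AKOS}}]
\label{conj:Sokal}
Every minor of $M(x)*M(y)$ is monomial positive.
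\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 1.2]{AKOS}}]
\label{conj:AKOS}
For any skew shapes $\lambda^{(i)}/\mu^{(i)}$ and disjoint alphabets $x^{(i)}$, $1\leq i\leq k$, every Temperley--Lieb immanant of
\[
\E_{\lambda^{(1)}/\mu^{(1)}}(x^{(1)})*\cdots*\E_{\lambda^{(k)}/\mu^{(k)}}(x^{(k)})
\]
is monomial positive.
\end{conjecture}

Temperley--Lieb immanants were defined by Rhoades and Skandera \cite{RS1}. We need only two facts about them: the determinant is one of them, and their values on a single matrix $\E_{\lambda/\mu}(x)$ are Schur positive \cite{RS2}.

Both conjectures were proved in \cite[Theorem 1.3]{AKOS} for skew shapes that contain no $3\times 2$ block, and in that case the result is even Schur positive. This includes all minors of order two. Order three is where the problem changes character. As shown in \cite{AKOS}, Schur positivity fails for the shape $(2,2,2)$, and the sign-reversing involution used there cannot be pushed substantially beyond shapes without a $3\times 2$ block. We are not aware of any further cases in the literature.

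Our approach has a parallel in the work of Akhmechet, Khovanov, and Zhang \cite{AKZ} on annular webs. Non-elliptic $SL(3)$ webs in a disk correspond to closed paths in the weight lattice that stay in the dominant chamber \cite{Kup,KhKup}. It is shown in \cite{AKZ} that puncturing the disk removes the dominance condition. Once that condition is gone, the steps of a path can be permuted at will, which is how annular webs are counted in \cite[Section 3.6]{AKZ}.

The same passage occurs here. The coefficients of a minor of $M(x)$ count dominant paths. A coefficient of a minor of $M(x)*M(y)$ involves two unconstrained paths with a common endpoint, that is, one closed path with a distinguished vertex. We permute steps \emph{across} this vertex. This mixes the two alphabets, and it is the source of the positivity.

We now describe the results section by section. Section~\ref{sec:paths} sets up the dictionary with closed paths and computes their generating function. In Section~\ref{sec:positivity} we expand this generating function positively in elementary symmetric polynomials. To state the outcome, let $\Sym$ be the ring of symmetric functions, let $\Sym_{\leq N}\subset\Sym$ be the span of the products of at most $N$ elementary symmetric functions, and let $\Had_k$ be the ring homomorphism on $\Sym$ given by
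\[
\Had_k(e_n)=e_n(x^{(1)})\cdots e_n(x^{(k)}).
\]
For $k=2$ we call the two alphabets $x$ and $y$.

\begin{theorem}
\label{thm:order three}
If $f\in\Sym_{\leq 3}$ is monomial positive, then so is $\Had_k(f)$ for every $k\geq 1$. In particular, all minors of order at most three of $M(x^{(1)})*\cdots*M(x^{(k)})$ are monomial positive, and Conjecture~\ref{conj:AKOS} holds for $3\times 3$ matrices when the $k$ shapes coincide.
\end{theorem}

For larger minors we obtain positivity of certain coefficients. Note that no variable occurs with exponent greater than $N$ in a minor of order $N$.

\begin{theorem}
\label{thm:larger}
Let $N\geq 4$. The coefficient of $x^\alpha y^\beta$ is nonnegative in every Temperley--Lieb immanant of an $N\times N$ matrix $\E_{\lambda/\mu}(x)*\E_{\lambda/\mu}(y)$, and hence in every minor of order $N$ of $M(x)*M(y)$, in each of the following cases.
\begin{enumerate}
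\item[(a)] All $\alpha_i$ and $\beta_j$ lie in $\{0,1,N-1,N\}$.
\item[(b)] All $\alpha_i$ lie in $\{0,1,N-2,N-1,N\}$ and all $\beta_j$ lie in $\{0,1,N\}$.
\item[(c)] $N=4$ and all $\alpha_i$ and $\beta_j$ are even.
\end{enumerate}
\end{theorem}

When the shapes differ, the two paths no longer close up. Section~\ref{sec:shapes} shows that positivity is then lost, already in order three.

\begin{theorem}
\label{thm:counterexample}
Conjecture~\ref{conj:AKOS} is false. The coefficient of $x_1\cdots x_{47}\,y_1\cdots y_{49}$ in
\[
\det\big(\E_{(17,17,15)/(2)}(x)*\E_{(19,17,17)/(2,2)}(y)\big)
\]
is negative.
\end{theorem}

An infinite family of counterexamples is given in Proposition~\ref{prop:family}. This settles Conjecture~\ref{conj:AKOS}. We do not prove Conjecture~\ref{conj:Sokal} in full: it remains open for minors of order four and higher, apart from the cases above and those of \cite{AKOS}.

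\section{Hadamard products and closed lattice paths}
\label{sec:paths}

\subsection{Extracting coefficients}

Fix $N\geq 2$ and auxiliary variables $z=(z_1,\ldots,z_N)$. We follow \cite{Mac} for symmetric functions, and write $[z^\kappa]g$ for the coefficient of $z^\kappa$ in $g$. For a finitely supported sequence $\alpha$ of nonnegative integers, put $e_\alpha=\prod_i e_{\alpha_i}$. A symmetric polynomial in $z$ is \emph{$e$-positive} if it is a linear combination of the $e_\alpha(z)$ with nonnegative coefficients.

\begin{definition}
The \emph{Hadamard product} of two polynomials in $z$ is
\[
\Big(\sum_\kappa a_\kappa z^\kappa\Big)\odot\Big(\sum_\kappa b_\kappa z^\kappa\Big)=\sum_\kappa a_\kappa b_\kappa z^\kappa .
\]
\end{definition}

This product is bilinear and associative, and it preserves symmetric polynomials.

Any $f\in\Sym_{\leq N}$ can be written as $f=\sum_\kappa f_\kappa e_\kappa$ with $\kappa\in\Z_{\geq 0}^N$. For a symmetric polynomial $g(z)$, set
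\[
\brak{f,g}=\sum_\kappa f_\kappa\,[z^\kappa]g .
\]
This is independent of the expression for $f$, since $g$ is symmetric and the $e_\kappa$ indexed by partitions are linearly independent in $\Sym$.

\begin{lemma}
\label{lem:coefficients}
Let $f\in\Sym_{\leq N}$. The coefficient of $(x^{(1)})^{\alpha^{(1)}}\cdots(x^{(k)})^{\alpha^{(k)}}$ in $\Had_k(f)$ equals $\brak{f,g}$, where
\[
g=e_{\alpha^{(1)}}(z)\odot\cdots\odot e_{\alpha^{(k)}}(z).
\]
It is nonnegative if $f$ is monomial positive and $g$ is $e$-positive. It is also nonnegative if $f$ and $g$ are both Schur positive.
\end{lemma}

\begin{proof}
Expanding $\prod_{i,c}(1+x_iz_c)$ in two ways gives
\[
[x^\alpha]\,e_\kappa(x)=[z^\kappa]\,e_\alpha(z).
\]
Since $\Had_k(e_\kappa)=e_\kappa(x^{(1)})\cdots e_\kappa(x^{(k)})$, the first statement follows by linearity. Its case $k=1$ says that $\brak{f,e_\gamma(z)}=[x^\gamma]f$, which gives the second statement. Finally, for a partition $\nu$ with at most $N$ parts, the Kostka number $[z^\kappa]s_\nu(z)$ is also the coefficient of $s_{\nu'}$ in $e_\kappa$. Hence $\brak{f,s_\nu(z)}$ is the coefficient of $s_{\nu'}$ in $f$, which gives the third statement.
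\end{proof}

An immanant $f$ of an $N\times N$ matrix $\E_{\lambda/\mu}$ is a linear combination of products of $N$ entries. So $f\in\Sym_{\leq N}$, and $\Had_k(f)$ is the same immanant of $\E_{\lambda/\mu}(x^{(1)})*\cdots*\E_{\lambda/\mu}(x^{(k)})$. Our task is therefore to understand the polynomials $e_\alpha(z)\odot e_\beta(z)$. They vanish unless $|\alpha|=|\beta|$ and all entries of $\alpha$ and $\beta$ are at most $N$.

\subsection{Marked closed paths}

Let $\Lambda=\Z^N/\Z(1,\ldots,1)$ be the $SL(N)$ weight lattice, and let $\varepsilon_1,\ldots,\varepsilon_N\in\Lambda$ be the images of the standard basis vectors. Then
\[
\R[\Lambda]=\R[z_1,\ldots,z_N]/(z_1\cdots z_N-1),
\]
and the symmetric elements of $\R[\Lambda]$ form the polynomial ring $\R[e_1,\ldots,e_{N-1}]$. Here and below, $e_j$ means $e_j(z)$. An element of this polynomial ring is \emph{$e$-positive} if its coefficients are nonnegative. We use the same term in the presence of additional variables, meaning that the coefficient of each monomial in those variables is $e$-positive. The involution $g\mapsto\overline g$ of $\R[\Lambda]$ given by $z_c\mapsto z_c^{-1}$ exchanges $e_j$ and $e_{N-j}$, so it preserves $e$-positivity.

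Nothing is lost by passing from homogeneous polynomials of a fixed degree to $\R[\Lambda]$. Indeed, distinct monomials of that degree remain distinct, so the passage is injective and commutes with the coefficientwise product $\odot$. Distinct monomials in $e_1,\ldots,e_N$ of that degree go to distinct monomials in $e_1,\ldots,e_{N-1}$, and distinct Schur polynomials go to distinct irreducible characters of $SL(N)$. Thus both $e$-positivity and Schur positivity can be checked in $\R[\Lambda]$.

For $1\leq j\leq N-1$, let $\Lambda^j$ be the set of sums of $j$ distinct $\varepsilon_c$. These are the weights of $\bigwedge^j\C^N$, so that $e_j=\sum_{v\in\Lambda^j}z^v$ and $-\Lambda^j=\Lambda^{N-j}$.

\begin{definition}
Let $S=(j_1,\ldots,j_n)$ be a string with entries in $\{1,\ldots,N-1\}$. A \emph{closed $S$-path} is a sequence of steps $(v_1,\ldots,v_n)$ with $v_i\in\Lambda^{j_i}$ and $v_1+\cdots+v_n=0$. Given a set $A\subset\{1,\ldots,n\}$ of \emph{marked} positions, define
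\[
Z(S,A)=\sum_{(v_1,\ldots,v_n)}\ \prod_{i\in A}z^{v_i}\in\R[\Lambda],
\]
where the sum is over all closed $S$-paths.
\end{definition}

\begin{lemma}
\label{lem:closing up}
Let $S=(\alpha_1,\ldots,\alpha_m,N-\beta_1,\ldots,N-\beta_\ell)$, where $1\leq\alpha_i,\beta_j\leq N-1$. Then
\[
e_\alpha\odot e_\beta=Z(S,\{1,\ldots,m\})
\]
in $\R[\Lambda]$.
\end{lemma}

\begin{proof}
The coefficient of $z^\kappa$ on the left counts pairs of paths from $0$ to $\kappa$, one with steps in $\Lambda^{\alpha_1},\ldots,\Lambda^{\alpha_m}$ and one with steps in $\Lambda^{\beta_1},\ldots,\Lambda^{\beta_\ell}$. Negate the steps of the second path and append them to the first. This is a bijection onto the set of closed $S$-paths that are at $\kappa$ after $m$ steps.
\end{proof}

As in \cite{AKZ}, we write $+$ for an entry whose steps are the $\varepsilon_c$ and $-$ for an entry whose steps are the $-\varepsilon_c$. These are the entries $1$ and $N-1$, and a string consisting of them is a \emph{sign string}. When $N=2$, either sign may be chosen for each entry. When $N\leq 3$, every string is a sign string.

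\subsection{Counting marked paths}

Let $S$ be a sign string with $n_+$ pluses and $n_-$ minuses. A closed path remains closed when its steps are permuted. Hence $Z(S,A)$ depends only on $n_\pm$ and on the numbers $a$ and $b$ of marked pluses and marked minuses, and we denote it by $Z_{a,b}$. For an integer $d\geq 0$, put
\[
\Phi_d(w)=\sum_{q\geq 0}\frac{w^q}{q!\,(q+d)!}.
\]

\begin{proposition}
\label{prop:count}
Closed $S$-paths exist only if $d=(n_+-n_-)/N$ is an integer. If $d$ is a nonnegative integer, then
\begin{multline}
\label{eq:count}
\sum_{a,b}\binom{n_+}{a}\binom{n_-}{b}s^at^b\,Z_{a,b}\\
=n_+!\,n_-!\,\prod_{c=1}^N(1+sz_c)^d\cdot[w^{n_-}]\prod_{c=1}^N\Phi_d\big(w(1+sz_c)(1+tz_c^{-1})\big).
\end{multline}
\end{proposition}

\begin{proof}
Suppose a path has $p_c$ plus steps equal to $\varepsilon_c$ and $q_c$ minus steps equal to $-\varepsilon_c$. It is closed exactly when $p_c-q_c$ is independent of $c$, and summing over $c$ shows that the common value is $d$.

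The left side of \eqref{eq:count} is a sum over all pairs consisting of a subset $A\subset\{1,\ldots,n\}$ and a closed $S$-path. Fix the path and sum over $A$ first. Each step is marked or not independently of the others, so the result is
\[
\prod_{c=1}^N(1+sz_c)^{q_c+d}(1+tz_c^{-1})^{q_c}.
\]
The number of closed paths with given $q_1,\ldots,q_N$ is the product of multinomial coefficients
\[
\frac{n_+!}{\prod_c(q_c+d)!}\cdot\frac{n_-!}{\prod_c q_c!}.
\]
Summing over all $q_c\geq 0$ with $q_1+\cdots+q_N=n_-$ gives the right side.
\end{proof}

\begin{remark}
For $N=3$ and $s=t=0$, formula \eqref{eq:count} is the count of annular webs in \cite[Section 3.6]{AKZ}. The series $\Phi_d$ is a normalized Bessel function, and \eqref{eq:count} can also be derived from Graf's addition theorem \cite[\S 11.3]{Watson}.
\end{remark}

\section{Positivity}
\label{sec:positivity}

\subsection{Paths associated with sign strings}

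We use one classical fact. For $d\geq 0$, the zeros of the Bessel function $J_d$ are real, and $J_d$ is given by the Weierstrass product over its zeros \cite[\S 15.25, \S 15.41]{Watson}. In our notation,
\begin{equation}
\label{eq:Bessel}
\Phi_d(w)=\frac{1}{d!}\prod_{r\geq 1}(1+\rho_rw),\qquad \rho_r>0,\qquad\sum_r\rho_r<\infty,
\end{equation}
where $2/\sqrt{\rho_r}$ is the $r$-th positive zero of $J_d$. This splits the last product in \eqref{eq:count} into factors that can be expanded one at a time.

Let $u,s,t$ be variables. Define $T_0=1$ and
\begin{equation}
\label{eq:T}
T_j=\tr\left[\begin{pmatrix}1+u&ust\\1&ust\end{pmatrix}^{j}\right]\qquad\text{for }j\geq 1.
\end{equation}
Each $T_j$ is a polynomial in $u,s,t$ with nonnegative coefficients. The eigenvalues $\xi,\eta$ of the matrix in \eqref{eq:T} satisfy
\begin{equation}
\label{eq:eigenvalues}
\xi+\eta=1+u+ust,\qquad\xi\eta=u^2st,\qquad\xi^j+\eta^j=T_j\quad(j\geq 1).
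\end{equation}

\begin{lemma}
\label{lem:one factor}
In $\R[\Lambda][u,s,t]$ we have
\[
\prod_{c=1}^N\big(1+u(1+sz_c)(1+tz_c^{-1})\big)=\sum_{0\leq\ell\leq k\leq N}(us)^\ell(ut)^{N-k}\,T_{k-\ell}\,e_ke_\ell .
\]
In particular, the left side is $e$-positive.
\end{lemma}

\begin{proof}
Since $z_1\cdots z_N=1$, we may multiply the $c$-th factor by $z_c$. By \eqref{eq:eigenvalues}, it becomes
\[
ut+(1+u+ust)z_c+usz_c^2=(ut)^{-1}(ut+\xi z_c)(ut+\eta z_c).
\]
The product over $c$ is therefore
\[
\sum_{k,\ell=0}^N(ut)^{N-k-\ell}\,\xi^k\eta^\ell\,e_ke_\ell .
\]
For $k>\ell$, combine the terms indexed by $(k,\ell)$ and $(\ell,k)$. For every $k\geq\ell$, the resulting coefficient of $e_ke_\ell$ is
\[
(ut)^{N-k-\ell}(\xi\eta)^\ell\,T_{k-\ell}=(us)^\ell(ut)^{N-k}\,T_{k-\ell}.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:sign strings}
For every $N\geq 2$, every sign string $S$, and every set $A$ of marked positions, $Z(S,A)$ is $e$-positive. Consequently,
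\[
\big(e_1^{a}e_{N-1}^{b}\big)\odot\big(e_1^{a'}e_{N-1}^{b'}\big)\in\R[\Lambda]
\]
is $e$-positive for all $a,b,a',b'\geq 0$.
\end{theorem}

\begin{proof}
We may assume that $d=(n_+-n_-)/N$ is an integer. Negating all steps exchanges the two signs and replaces $Z(S,A)$ by $\overline{Z(S,A)}$, so we may also assume that $d\geq 0$. It suffices to prove that the right side of \eqref{eq:count} is $e$-positive.

The factor $\prod_c(1+sz_c)^d=(\sum_js^je_j)^d$ is $e$-positive. By \eqref{eq:Bessel}, the last factor is $(d!)^{-N}$ times the limit, as $R\to\infty$, of
\begin{equation}
\label{eq:truncation}
[w^{n_-}]\prod_{r=1}^R\ \prod_{c=1}^N\big(1+\rho_rw(1+sz_c)(1+tz_c^{-1})\big).
\end{equation}
Lemma~\ref{lem:one factor} with $u=\rho_rw$ shows that the $r$-th inner product is $e$-positive as a polynomial in $w,s,t$. Hence \eqref{eq:truncation} is $e$-positive for every $R$. These expressions lie in a single finite-dimensional vector space, since they are polynomials of degree $n_-$ in the $N$ elements $(1+sz_c)(1+tz_c^{-1})$. Their limit is thus $e$-positive as well.

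The second statement follows from the first and Lemma~\ref{lem:closing up}.
\end{proof}

\subsection{Minors of order three and annular \texorpdfstring{$SL(3)$}{SL(3)} webs}

\begin{corollary}
\label{cor:cone}
The Hadamard product of two $e$-positive symmetric polynomials in three variables is $e$-positive.
\end{corollary}

\begin{proof}
By bilinearity it suffices to treat $e_\alpha\odot e_\beta$ with $|\alpha|=|\beta|$, and we may work in $\R[\Lambda]$. There $e_3=1$, so $e_\alpha$ and $e_\beta$ are monomials in $e_1$ and $e_2=e_{N-1}$. Now apply Theorem~\ref{thm:sign strings}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order three}]
Take $N=3$. By Corollary~\ref{cor:cone} and induction on $k$, every product $e_{\alpha^{(1)}}\odot\cdots\odot e_{\alpha^{(k)}}$ is $e$-positive. Lemma~\ref{lem:coefficients} then shows that every coefficient of $\Had_k(f)$ is nonnegative. The remaining statements follow by taking $f$ to be the determinant or another Temperley--Lieb immanant of a matrix $\E_{\lambda/\mu}$ of size at most three.
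\end{proof}

Theorem~\ref{thm:sign strings} can also be read as a statement about webs. Let $S$ be a sign string of length $n$, and let $B^S$ be the set of isotopy classes of non-elliptic $SL(3)$ webs in the punctured disk with boundary $S$. For $W\in B^S$ and $1\leq i\leq n$, let $\wt_i(W)\in\Lambda$ be the weight of a minimal cut path from the puncture to the boundary interval that precedes the $i$-th endpoint. Put $\wt_{n+1}=\wt_1$. By \cite[Theorem 1.1 and Section 3.4]{AKZ}, the differences
\[
v_i=\wt_{i+1}(W)-\wt_i(W)
\]
define a bijection from $B^S$ to the set of closed $S$-paths.

\begin{corollary}
\label{cor:webs}
For $1\leq i<j\leq n$, the sum
\[
\sum_{W\in B^S}z^{\wt_j(W)-\wt_i(W)}
\]
is the character of a direct sum of tensor products of copies of $\C^3$ and its dual.
\end{corollary}

\begin{proof}
The sum equals $Z(S,\{i,\ldots,j-1\})$. It lies in $\Z[e_1,e_2]$, and its coefficients are nonnegative by Theorem~\ref{thm:sign strings}.
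\end{proof}

\begin{example}
\label{ex:small}
Let $N=3$, and write $m_\kappa$ for the monomial symmetric polynomials. Then
\begin{align*}
e_1^2\odot e_1^2&=m_2+4m_{11}=e_1^2+2e_2,\\
e_1^3\odot e_1^3&=m_3+9m_{21}+36m_{111}=e_1^3+6e_1e_2+12e_3,\\
(e_1^3e_3)\odot e_2^3&=9m_{321}+36m_{222}=9e_1e_2e_3+9e_3^2.
\end{align*}
At $z=(1,1,1)$ these take the values $15$, $93$, and $90$. They are the numbers of non-elliptic annular webs with boundary $(+,+,-,-)$, $(+,+,+,-,-,-)$, and $(+,+,+,+,+,+)$, respectively.
\end{example}

\begin{remark}
Two natural variants of Corollary~\ref{cor:cone} are false. First, Schur positivity is not preserved: in three variables,
\[
s_{411}\odot s_{33}=m_{321}+m_{222}=s_{321}-s_{222}.
\]
This accounts for the failure of Schur positivity for the shape $(2,2,2)$ noted in \cite{AKOS}. Second, one may weight the coefficient of $z^\kappa$ in the Hadamard product by $\kappa_1!\,\kappa_2!\,\kappa_3!$, as in Schur's factorial version of Mal\'o's theorem. The last line of Example~\ref{ex:small} then becomes
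\[
108m_{321}+288m_{222}=108e_1e_2e_3-36e_3^2 .
\]
\end{remark}

\subsection{Larger minors}

For $N\geq 4$ there are steps other than $\pm\varepsilon_c$. We can accommodate some of them in two ways. The first uses differential operators. For a polynomial $g(z)$, let $g(\partial)$ be the operator obtained by substituting $\partial_c=\partial/\partial z_c$ for $z_c$.

\begin{lemma}
\label{lem:e2}
The operator $e_2(\partial)$ preserves the set of $e$-positive symmetric polynomials in $z_1,\ldots,z_N$.
\end{lemma}

\begin{proof}
Put $\Gamma(g,h)=\sum_{c\neq c'}(\partial_cg)(\partial_{c'}h)$. By the Leibniz rule,
\[
e_2(\partial)\,e_\gamma=\sum_i\big(e_2(\partial)e_{\gamma_i}\big)\prod_{h\neq i}e_{\gamma_h}+\sum_{i<j}\Gamma(e_{\gamma_i},e_{\gamma_j})\prod_{h\neq i,j}e_{\gamma_h}.
\]
We have $e_2(\partial)e_k=\binom{N-k+2}{2}e_{k-2}$ for $k\leq N$. It remains to show that $\Gamma(e_{k+1},e_{\ell+1})$ is $e$-positive for $0\leq\ell\leq k\leq N-1$.

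Let $I$ and $J$ range over the subsets of $\{1,\ldots,N\}$ of sizes $k$ and $\ell$, and put $z_I=\prod_{c\in I}z_c$. The number of pairs $c\notin I$, $c'\notin J$ with $c\neq c'$ is
\[
(N-k)(N-\ell)-(N-|I\cup J|)=(N-k)(N-\ell-1)+|J\setminus I| .
\]
Hence
\[
\Gamma(e_{k+1},e_{\ell+1})=(N-k)(N-\ell-1)\,e_ke_\ell+\sum_{I,J}|J\setminus I|\,z_Iz_J .
\]
The proof is completed by the identity
\begin{equation}
\label{eq:two columns}
\sum_{I,J}|J\setminus I|\,z_Iz_J=\sum_{r=1}^{\ell}(k-\ell+2r)\,e_{k+r}e_{\ell-r},
\end{equation}
which is a form of the familiar formula for the action of $\sum_c(z_c\partial_c)^2$ on $e_ke_\ell$. To check it, consider a monomial in which $\ell-p$ variables have exponent two and $m=k-\ell+2p$ variables have exponent one. Its coefficient on the left is $p\binom mp$. Setting $j=p-r$, its coefficient on the right is
\[
\sum_{j=0}^{p-1}(m-2j)\binom mj=\sum_{j=0}^{p-1}\left[(j+1)\binom m{j+1}-j\binom mj\right]=p\binom mp .
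\]
No other monomials occur on either side of \eqref{eq:two columns}.
\end{proof}

\begin{proposition}
\label{prop:one sided}
For $N\geq 4$ and $a,a',m,b\geq 0$, the element
\[
\big(e_1^{a'}e_{N-2}^{m}e_{N-1}^{a}\big)\odot e_1^b\in\R[\Lambda]
\]
is $e$-positive.
\end{proposition}

\begin{proof}
Let $g=\sum_\kappa g_\kappa z^\kappa$ be a homogeneous polynomial. The product $\overline g\odot e_1^b$ vanishes unless $\deg g+b=ND$ for an integer $D$. In that case, let $\nu\in\Z_{\geq 0}^N$ have sum $b$. In $\R[\Lambda]$, the coefficient of $z^\nu$ in $e_1^b$ is $b!/\prod_c\nu_c!$, and its coefficient in $\overline g$ is $g_{(D,\ldots,D)-\nu}$. Therefore
\begin{equation}
\label{eq:apolar}
\overline g\odot e_1^b=\frac{b!}{(D!)^N}\;g(\partial)\,e_N^D,
\end{equation}
where the right side is computed as a polynomial and then mapped to $\R[\Lambda]$.

Put $g_0=e_1^ae_{N-1}^{a'}$ and $g=e_2^mg_0$, so that the element in question is $\overline g\odot e_1^b$. Apply \eqref{eq:apolar} to $g_0$, with $b+2m$ in place of $b$ and the same $D$. By Theorem~\ref{thm:sign strings}, the homogeneous polynomial $g_0(\partial)e_N^D$ is $e$-positive. By Lemma~\ref{lem:e2}, so is
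\[
g(\partial)\,e_N^D=e_2(\partial)^m\,g_0(\partial)\,e_N^D .
\]
Applying \eqref{eq:apolar} to $g$ finishes the proof.
\end{proof}

The second way is special to $N=4$. It uses the fact that $\Lambda^2$ consists of three pairs of opposite vectors, so that the count of Proposition~\ref{prop:count} can be repeated.

\begin{proposition}
\label{prop:even}
For $N=4$ and $a,b\geq 0$, the element $e_2^a\odot e_2^b\in\R[\Lambda]$ is a nonnegative linear combination of irreducible characters of $SL(4)$.
\end{proposition}

\begin{proof}
We have $\Lambda^2=\{\pm(\varepsilon_i+\varepsilon_4)\mid i=1,2,3\}$, and the three vectors $\varepsilon_i+\varepsilon_4$ are linearly independent. Put $\zeta_i=z_iz_4$. A path with $n=a+b$ steps in $\Lambda^2$ is closed exactly when each step occurs as often as its negative. We may thus assume that $n$ is even. Summing over all markings, as in the proof of Proposition~\ref{prop:count}, gives
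\begin{equation}
\label{eq:even count}
\sum_{j=0}^n\binom nj s^j\,\big(e_2^j\odot e_2^{n-j}\big)=n!\,[w^{n/2}]\prod_{i=1}^3\Phi_0\big(w(1+s\zeta_i)(1+s\zeta_i^{-1})\big).
\end{equation}

Set $t=s$ in \eqref{eq:T} and \eqref{eq:eigenvalues}, so that $\xi\eta=(us)^2$. Then
\[
1+u(1+s\zeta_i)(1+s\zeta_i^{-1})=\xi\Big(1+\frac{us}{\xi}\zeta_i\Big)\Big(1+\frac{us}{\xi}\zeta_i^{-1}\Big).
\]
Let $\chi_k$ be the character of $\bigwedge^k\big(\bigwedge^2\C^4\big)$. It is the $k$-th elementary symmetric polynomial in the six elements $\zeta_i^{\pm 1}$, and $\chi_k=\chi_{6-k}$. Hence
\begin{equation}
\label{eq:even factor}
\prod_{i=1}^3\big(1+u(1+s\zeta_i)(1+s\zeta_i^{-1})\big)=\sum_{k=0}^6(us)^k\xi^{3-k}\chi_k=\sum_{k=0}^3(us)^k\,T_{3-k}\,\chi_k .
\end{equation}
The coefficient of each monomial in $u$ and $s$ in \eqref{eq:even factor} is a nonnegative combination of irreducible characters. This property is preserved by products, and by limits in a finite-dimensional space. Substituting \eqref{eq:Bessel} into \eqref{eq:even count} and arguing as in the proof of Theorem~\ref{thm:sign strings} gives the result.
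\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:larger}]
We may assume that $|\alpha|=|\beta|$ and that all exponents are at most $N$. In $\R[\Lambda]$ we have $e_0=e_N=1$. Thus $e_\alpha\odot e_\beta$ is $e$-positive in case (a) by Theorem~\ref{thm:sign strings}, and in case (b) by Proposition~\ref{prop:one sided}. In particular it is Schur positive in these cases, and the same holds in case (c) by Proposition~\ref{prop:even}. Temperley--Lieb immanants of $\E_{\lambda/\mu}$ are Schur positive elements of $\Sym_{\leq N}$, so Lemma~\ref{lem:coefficients} applies.
\end{proof}

\begin{remark}
We do not know whether Corollary~\ref{cor:cone} holds in $N\geq 4$ variables. If it does, then so does Theorem~\ref{thm:order three} with $N$ in place of three.
\end{remark}

\section{Hadamard products with different shapes}
\label{sec:shapes}

\subsection{Cross-ratios}

The coefficient of $x_1\cdots x_n$ in a product $e_\kappa(x)$ of degree $n$ is $n!/\prod_i\kappa_i!$. Suppose that
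\[
\E_{\lambda/\mu}=(e_{k_{ij}}),\qquad\E_{\tilde\lambda/\tilde\mu}=(e_{\tilde k_{ij}}),
\]
where all indices are nonnegative and the two shapes have $n$ and $\tilde n$ cells. Every term in the determinant of the Hadamard product has degree $n$ in $x$ and degree $\tilde n$ in $y$. Hence
\begin{equation}
\label{eq:multilinear}
[x_1\cdots x_n\,y_1\cdots y_{\tilde n}]\,\det\big(\E_{\lambda/\mu}(x)*\E_{\tilde\lambda/\tilde\mu}(y)\big)=n!\,\tilde n!\,\det\left(\frac{1}{k_{ij}!\,\tilde k_{ij}!}\right).
\end{equation}

\begin{definition}
The \emph{cross-ratios} of a $3\times 3$ matrix $C=(c_{ij})$ with positive entries are
\[
r_{ij}=\frac{c_{i,j+1}\,c_{i+1,j}}{c_{ij}\,c_{i+1,j+1}},\qquad i,j\in\{1,2\}.
\]
\end{definition}

Each cross-ratio is multiplicative under Hadamard products.

\begin{lemma}
\label{lem:cross-ratios}
We have
\[
\frac{\det C}{c_{11}c_{22}c_{33}}=(1-r_{11})(1-r_{22})-r_{11}r_{22}(1-r_{12})(1-r_{21}).
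\]
\end{lemma}

\begin{proof}
Divide the six terms of $\det C$ by $c_{11}c_{22}c_{33}$. The identity permutation contributes $1$, and the adjacent transpositions contribute $-r_{11}$ and $-r_{22}$. The $3$-cycles contribute $r_{11}r_{22}r_{12}$ and $r_{11}r_{22}r_{21}$. The remaining transposition contributes $-r_{11}r_{22}r_{12}r_{21}$. These add up to the right side.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
The shapes $(17,17,15)/(2)$ and $(19,17,17)/(2,2)$ have $47$ and $49$ cells, and their matrices of indices are
\[
(k_{ij})=\begin{pmatrix}15&18&19\\14&17&18\\11&14&15\end{pmatrix},\qquad
(\tilde k_{ij})=\begin{pmatrix}17&18&21\\14&15&18\\13&14&17\end{pmatrix}.
\]
The relevant cross-ratios are listed below.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|}
\hline
&r_{11}&r_{22}&r_{12}&r_{21}\\
\hline
(1/k_{ij}!)&5/6&5/6&18/19&91/170\\
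(1/\tilde k_{ij}!)&5/6&5/6&408/665&14/15\\
\hline
\text{Hadamard product}&25/36&25/36&7344/12635&637/1275\\
\hline
\end{array}
\]
In the last row, $r_{12}<3/5$ and $r_{21}<1/2$. By Lemma~\ref{lem:cross-ratios}, the determinant on the right side of \eqref{eq:multilinear}, divided by the product of its diagonal entries, is less than
\[
\Big(\frac{11}{36}\Big)^2-\Big(\frac{25}{36}\Big)^2\cdot\frac25\cdot\frac12=\frac{121-125}{1296}<0 .\qedhere
\]
\end{proof}

This example is an instance of a general obstruction. Given a skew shape $\lambda/\mu$ with three rows, define its \emph{gaps} by
\[
p_i=\lambda_i-\lambda_{i+1}+1,\qquad q_i=\mu_i-\mu_{i+1}+1\qquad(i=1,2),
\]
and write $\lambda+K=(\lambda_1+K,\lambda_2+K,\lambda_3+K)$.

\begin{proposition}
\label{prop:family}
Let $\lambda/\mu$ and $\tilde\lambda/\tilde\mu$ be skew shapes with three rows whose gaps satisfy
\[
(p_1\tilde p_2-p_2\tilde p_1)(q_1\tilde q_2-q_2\tilde q_1)<0 .
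\]
Then for all sufficiently large $K$, the multilinear monomials have negative coefficient in
\[
\det\big(\E_{(\lambda+K)/\mu}(x)*\E_{(\tilde\lambda+K)/\tilde\mu}(y)\big).
\]
\end{proposition}

\begin{proof}
The indices of $\E_{(\lambda+K)/\mu}$ satisfy $k_{ij}=K+O(1)$, $k_{i+1,j}=k_{ij}-p_i$, and $k_{i,j+1}=k_{ij}+q_j$. So the cross-ratios of $(1/k_{ij}!)$ are
\[
\prod_{h=1}^{q_j}\frac{k_{ij}-p_i+h}{k_{ij}+h}=1-\frac{p_iq_j}{K}+O(K^{-2}),
\]
and likewise for the second shape. The cross-ratios of the matrix on the right side of \eqref{eq:multilinear} are therefore $1-\sigma_{ij}/K+O(K^{-2})$, where $\sigma_{ij}=p_iq_j+\tilde p_i\tilde q_j$. By Lemma~\ref{lem:cross-ratios}, its determinant is a positive multiple of
\[
\sigma_{11}\sigma_{22}-\sigma_{12}\sigma_{21}+O(K^{-1})=(p_1\tilde p_2-p_2\tilde p_1)(q_1\tilde q_2-q_2\tilde q_1)+O(K^{-1}),
\]
which is negative for large $K$.
\end{proof}

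\begin{remark}
These determinants also take negative values at nonnegative real points. Indeed, set the first $m$ variables of each alphabet equal to $1/m$ and the others equal to zero. Then $e_k$ tends to $1/k!$ as $m\to\infty$, so the determinant tends to the one on the right side of \eqref{eq:multilinear}.
\end{remark}

\begin{remark}
Appending empty rows to both shapes does not change the determinant, so Conjecture~\ref{conj:AKOS} fails for matrices of every size $N\geq 3$. It holds for $N\leq 2$ by \cite[Theorem 1.3]{AKOS}.
\end{remark}

\end{document}
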